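\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalise]{cleveref}
\usepackage{enumerate}
\usepackage[margin=1.5in]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{qst}[thm]{Question}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Generic Ultrafilters and the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Canonical inner models have two complementary features. Their ultrafilters are well organized, and they omit no ultrafilter that could safely have been included. Goldberg's Ultrapower Axiom was designed to capture the first feature, and its earliest consequence was the linearity of the Mitchell order \cite{Linearity}. We show here that it also captures a form of the second.

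In inner model theory, maximality is proved by comparison: a sufficiently complete ultrafilter over the model gives an iterable structure, which is then compared with the model itself. ZFC alone has no such theorem. After a Levy collapse, a successor cardinal can be the critical point of an embedding added by highly closed forcing \cite{GJM}. After Laver's preparation \cite{Laver}, every \(\kappa\)-directed closed forcing that adds a subset of \(\kappa\) adds new ultrafilters over the ground model. The Ultrapower Axiom mentions only the ultrafilters that already exist, so it does not obviously exclude either situation.

\begin{qst}\label{q}
Does the Ultrapower Axiom restrict the ultrafilters over \(V\) that can appear in a generic extension?
\end{qst}

Say that a forcing {\it adds an ultrafilter} if some condition forces the existence of a countably complete \(V\)-ultrafilter that is not in \(V\).

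\begin{thm}[Ultrapower Axiom]\label{main}
Suppose that \(\kappa\) is a strong cardinal with \(2^\kappa=\kappa^+\), or that \(\kappa\) is strongly compact. Then for some \(\gamma<\kappa\), no \(\gamma\)-strategically closed forcing adds an ultrafilter.
\end{thm}

A local version needs only a measurable cardinal (\cref{local}). Above a strongly compact cardinal, the Ultrapower Axiom is known to have strong global consequences, among them the GCH \cite{Book}. Much less is known under weaker hypotheses. Kaplan \cite{Kaplan} has shown that the axiom survives a large class of product forcings below a strong cardinal \(\kappa\), and that it does not imply \(V=\mathrm{HOD}_X\) for any \(X\in V_\kappa\). \cref{main} shows that at this level it nevertheless constrains every sufficiently large cardinal, including those that carry no countably complete ultrafilter. Here is one example.

\begin{thm}[Ultrapower Axiom]\label{intro2}
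Let \(\kappa\) be as in \cref{main}. Then collapsing \(2^\delta\) to \(\delta\) by \(\delta\)-closed forcing destroys the weak compactness of any weakly compact \(\delta\geq\kappa\).
\end{thm}

The Ultrapower Axiom was abstracted from Woodin's Weak Comparison \cite{Woodin}, a principle about countable hulls of the universe. Our second result goes in the opposite direction and needs no cardinal arithmetic. If \(\kappa\) is strong, the Ultrapower Axiom implies a comparison principle for a stationary set of hulls of size \(2^\kappa\) (\cref{hulls}).

These results fall short of the main problem raised in \cite{Linearity}, which is whether some large cardinal hypothesis refutes the Ultrapower Axiom. We have not settled it. The hypotheses refuted below concern forcing, and their refutation is not an anti-inner model theorem.

In the next section we compare a normal ultrafilter with an external ultrafilter over its ultrapower. The calculation is modelled on the proof of linearity in \cite{Linearity}. The resulting dichotomy is a variant of Goldberg's theorem \cite{Book} that the normal ultrafilter derived from \(W\) either belongs to the ultrapower by \(W\) or precedes \(W\) in the Rudin-Frol\'ik order. The third section combines the dichotomy with the method of Kunen and Paris \cite{KP} for building generics over an ultrapower, and proves \cref{main} and its consequences. The last section treats hulls.

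\section{The Ultrapower Axiom}
For a countably complete ultrafilter \(U\), we write \(j_U:V\to M_U\) for the ultrapower embedding. Normal ultrafilters are assumed to be nonprincipal.

\begin{defn}
An embedding \(i:M\to P\) is an {\it internal ultrapower embedding} if it is the ultrapower embedding of \(M\) by a countably complete ultrafilter of \(M\) that belongs to \(M\).
\end{defn}

\begin{defn}[Ultrapower Axiom]
For all countably complete ultrafilters \(U\) and \(W\), there are internal ultrapower embeddings \(i_0:M_U\to P\) and \(i_1:M_W\to P\) with the same target such that \(i_0\circ j_U=i_1\circ j_W\).
\end{defn}

\begin{defn}
Let \(M\) be an inner model and \(X\in M\). An {\it \(M\)-ultrafilter on \(X\)} is an ultrafilter \(D\) on the Boolean algebra \(P(X)\cap M\). It is {\it \(\delta\)-complete} if it is closed under intersections of sequences in \(M\) of length less than \(\delta\). If \(z\in M\) is a function with domain \(X\), then
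\[\textstyle\lim_D z=\{a\in M:\{x\in X:a\in z(x)\}\in D\}.\]
\end{defn}

We use the following standard facts about a normal ultrafilter \(U\) on \(\kappa\). The model \(M_U\) is closed under \(\kappa\)-sequences and does not contain \(U\). Each of its elements has the form \(j_U(f)(\kappa)\). Finally, \(j_U(A)\cap\kappa=A\) for all \(A\subseteq\kappa\).

\begin{lma}\label{compose}
Suppose \(U\) is a normal ultrafilter on \(\kappa\) and \(D\) is a countably complete \(M_U\)-ultrafilter on \(X\). Let \(k:M_U\to N\) be the ultrapower by \(D\), formed with the functions in \(M_U\). Then there is a countably complete ultrafilter \(W\) such that \(N=M_W\) and \(k\circ j_U=j_W\).
\begin{proof}
Write \(X=[\xi\mapsto X_\xi]_U\) and let \(Y=\{(\xi,x):\xi<\kappa,\ x\in X_\xi\}\). For \(A\subseteq Y\), let
\[A^*=[\xi\mapsto\{x:(\xi,x)\in A\}]_U.\]
The map \(A\mapsto A^*\) is a Boolean homomorphism from \(P(Y)\) to \(P(X)\cap M_U\), and it preserves countable intersections. Since \(M_U\) is closed under countable sequences, \(W=\{A\subseteq Y:A^*\in D\}\) is a countably complete ultrafilter.

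For a function \(F\) on \(Y\), let \(F^*=[\xi\mapsto F(\xi,\cdot)]_U\). Every function in \(M_U\) with domain \(X\) has this form. By \L o\'s's theorem, \([F]_W\mapsto[F^*]_D\) is an isomorphism between the two ultrapowers. It sends \(j_W(a)\) to \(k(j_U(a))\) for every set \(a\).
\end{proof}
\end{lma}

\begin{thm}[Ultrapower Axiom]\label{dichotomy}
Suppose \(U\) is a normal ultrafilter on \(\kappa\) and \(D\) is a countably complete \(M_U\)-ultrafilter on \(X\). Then one of the following holds.
\begin{enumerate}[(1)]
\item \(D\in M_U\).
\item \(U=\lim_D z\) for some function \(z:X\to P(P(\kappa))\) in \(M_U\).
\end{enumerate}
\begin{proof}
Let \(M=M_U\) and \(j=j_U\), and let \(k:M\to N\) be the ultrapower by \(D\). By \cref{compose} and the Ultrapower Axiom, there are internal ultrapower embeddings \(i_0:M\to P\) and \(i_1:N\to P\) such that
\[i_0\circ j=i_1\circ k\circ j.\]
Let \(\kappa_0=i_0(\kappa)\) and \(\kappa_1=i_1(k(\kappa))\). Then for every \(A\subseteq\kappa\),
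\[A\in U\iff\kappa_0\in i_1(k(j(A)))\iff\kappa_1\in i_0(j(A)).\]

We first rule out \(\kappa_1<\kappa_0\). In that case, \(A\in U\) if and only if \(\kappa_1\) belongs to
\[i_0(j(A))\cap\kappa_0=i_0(j(A)\cap\kappa)=i_0(A).\]
Since \(i_0\) is definable over \(M\), this gives \(U\in M\), which is false.

Next suppose \(\kappa_0=\kappa_1\). The embeddings \(i_0\) and \(i_1\circ k\) then agree on \(\kappa\) and on the range of \(j\), so they are equal. Let \(b=i_1([\mathrm{id}]_D)\), and note that \(b\in P\subseteq M\). For \(B\in P(X)\cap M\),
\[B\in D\iff[\mathrm{id}]_D\in k(B)\iff b\in i_0(B).\]
Thus \(D\in M\), and (1) holds.

Finally suppose \(\kappa_0<\kappa_1\). Let
\[Z=\{B\in P(k(\kappa))\cap N:\kappa_0\in i_1(B)\}.\]
Since \(i_1\) is definable over \(N\), we have \(Z\in N\). So \(Z=[z]_D\) for some \(z:X\to P(P(\kappa))\) in \(M\). For \(A\subseteq\kappa\),
\begin{align*}
A\in U&\iff\kappa_0\in i_1(k(j(A)))\cap\kappa_1\\
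&\iff\kappa_0\in i_1(k(j(A)\cap\kappa))\\
&\iff k(A)\in Z\\
&\iff\{x\in X:A\in z(x)\}\in D.
\end{align*}
Thus (2) holds.
\end{proof}
\end{thm}

\section{Generic ultrafilters}
The second alternative of \cref{dichotomy} cannot occur when \(D\) is generic over \(M_U\). This follows from the next lemma, which does not use the Ultrapower Axiom. It is closely related to the generalizations of Kunen's theorem in \cite{HKP}.

\begin{lma}\label{nongeneric}
Suppose \(U\) is a normal ultrafilter on \(\kappa\), \(\mathbb P\in M_U\), and \(g\subseteq\mathbb P\) is an \(M_U\)-generic filter in \(V\). Then \(U\notin M_U[g]\).
\begin{proof}
Choose a strong limit cardinal \(\mu\) of cofinality \(\kappa\) above \(|\mathbb P|^{M_U}\). Since \(j_U\) is discontinuous at \(\mu\), we have \(\mu<j_U(\mu)\). The ordinal \(j_U(\mu)\) is a strong limit cardinal of \(M_U\) above the size of \(\mathbb P\), so it remains one in \(M_U[g]\).

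Every function from \(\kappa\) to \(\mu\) is in \(M_U\). If \(U\) were in \(M_U[g]\), then that model would contain the map \(f\mapsto[f]_U\) from \({}^\kappa\mu\) onto \(j_U(\mu)\). It would therefore satisfy \(|j_U(\mu)|\leq 2^\mu\), a contradiction.
\end{proof}
\end{lma}

\begin{cor}[Ultrapower Axiom]\label{internal}
Suppose \(U\) is a normal ultrafilter and \(g\in V\) is set generic over \(M_U\). Then every countably complete \(M_U\)-ultrafilter in \(M_U[g]\) belongs to \(M_U\).
\begin{proof}
If \(D\in M_U[g]\) and \(z:X\to P(P(\kappa))\) is in \(M_U\), then \(\lim_D z\in M_U[g]\). By \cref{nongeneric}, this limit is not \(U\). Now apply \cref{dichotomy}.
\end{proof}
\end{cor}

\begin{defn}
Let \(\gamma\) be an uncountable regular cardinal and \(\mathbb P\) a forcing. Two players build a descending sequence \(\langle p_\xi:\xi<\gamma\rangle\) in \(\mathbb P\) with \(p_0\) trivial. Player I moves at odd stages, and Player II moves at even stages, including limits. The forcing is {\it \(\gamma\)-strategically closed} if Player II has a strategy that always leaves her a legal move.
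\end{defn}

Every \(\gamma\)-closed forcing is \(\gamma\)-strategically closed, and the property becomes stronger as \(\gamma\) increases.

\begin{thm}[Ultrapower Axiom]\label{local}
Suppose \(\kappa\) is measurable and \(2^\kappa=\kappa^+\). Then there is a regular \(\gamma<\kappa\) such that no \(\gamma\)-strategically closed forcing of size at most \(\kappa\) adds an ultrafilter.
\begin{proof}
Fix a normal ultrafilter \(U\) on \(\kappa\), and let \(M=M_U\) and \(j=j_U\). Note that \(\kappa^{+M}=\kappa^+\). By \L o\'s's theorem, it suffices to show that in \(M\), no \(\kappa^+\)-strategically closed forcing of size at most \(j(\kappa)\) adds an ultrafilter. We may then take \(\gamma=\alpha^+\) for \(U\)-almost any \(\alpha<\kappa\).

Suppose that \(\mathbb P\) is a counterexample in \(M\), as witnessed by a condition \(p\). Let \(\sigma\in M\) be a winning strategy for Player II. The number of dense subsets of \(\mathbb P\) in \(M\), counted in \(V\), is at most
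\[|j(P(\kappa))|\leq(2^\kappa)^\kappa=\kappa^+.\]
Working in \(V\), we construct a play of length \(\kappa^+\) in which Player II follows \(\sigma\). Player I begins below \(p\) and enters each of these dense sets in turn. Every proper initial segment of the play belongs to \(M\), because \(M\) is closed under \(\kappa\)-sequences. Hence \(\sigma\) supplies a legal move at every even stage.

The play generates an \(M\)-generic filter \(g\in V\) containing \(p\). By the choice of \(p\), the model \(M[g]\) contains a countably complete \(M\)-ultrafilter that is not in \(M\). This contradicts \cref{internal}.
\end{proof}
\end{thm}

\begin{proof}[Proof of \cref{main}]
Under the Ultrapower Axiom, the least strongly compact cardinal is supercompact, and the GCH holds at and above it \cite{Book}. So it is enough to treat the case in which \(\kappa\) is strong and \(2^\kappa=\kappa^+\).

Take \(\gamma<\kappa\) from \cref{local}. Suppose that a \(\gamma\)-strategically closed forcing \(\mathbb P\) adds an ultrafilter on a set \(X\). Choose a strong limit cardinal \(\theta>\kappa\) with \(\mathbb P,X\in V_\theta\). The strategy and a name for the ultrafilter can be taken in \(V_\theta\), and their properties are verified there.

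Let \(j:V\to N\) have critical point \(\kappa\), with \(V_\theta\subseteq N\) and \(j(\kappa)>\theta\). In \(N\), there is a \(\gamma\)-strategically closed forcing of size less than \(j(\kappa)\) that adds an ultrafilter. Since \(j(\gamma)=\gamma\), there is such a forcing of size less than \(\kappa\) in \(V\). This contradicts the choice of \(\gamma\).
\end{proof}

For the rest of this section, assume the Ultrapower Axiom and fix \(\kappa\) and a regular \(\gamma<\kappa\) as in \cref{main}. The first consequence is that generic large cardinals of the closed kind are actual large cardinals.

\begin{cor}\label{embeddings}
Let \(V[G]\) be an extension by \(\gamma\)-strategically closed forcing.
\begin{enumerate}[(1)]
\item Every measurable cardinal of \(V[G]\) is measurable in \(V\).
\item Suppose \(j:V\to N\) is an elementary embedding definable over \(V[G]\), with \(N\) transitive and with critical point \(\delta\). Then \(\delta\) is measurable in \(V\). If moreover \(\delta\leq\lambda<j(\delta)\) and \(j[\lambda]\in N\), then \(\delta\) is \(\lambda\)-supercompact in \(V\).
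\item If \(I\in V\) is a countably complete ideal on \(X\) and \(P(X)/I\) is \(\gamma\)-strategically closed, then \(P(X)/I\) is atomic.
\end{enumerate}
\begin{proof}
For (1), the restriction to \(V\) of a measure in \(V[G]\) is a countably complete \(V\)-ultrafilter, so it belongs to \(V\).

For (2), the same applies to the \(V\)-ultrafilters derived from \(j\) using \(\delta\) and \(j[\lambda]\).

For (3), the generic filter for \(P(X)/I\) is given by a countably complete \(V\)-ultrafilter, so it is forced to belong to \(V\). This can happen only if the atoms are dense.
\end{proof}
\end{cor}

In particular, if \(\delta\geq\gamma\) is regular, then no normal ideal on \(\delta^+\) has a quotient equivalent to \(\mathrm{Col}(\delta,\delta^+)\).

We turn to \cref{intro2}. The idea of collapsing a power set in order to apply weak compactness to it appears in work of Apter and Hamkins \cite{AH}.

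\begin{proof}[Proof of \cref{intro2}]
Suppose that \(\delta\geq\kappa\) is weakly compact in \(V[G]\), where \(G\) is generic for a \(\delta\)-closed forcing that collapses \((2^\delta)^V\) to \(\delta\). Let \(T={}^{<\delta}2\), which is the same in \(V\) and \(V[G]\). In \(V[G]\), the algebra \(\mathcal B=P(T)^V\) is a \(\delta\)-complete field of sets of size \(\delta\).

The collapse adds a function \(c:\delta\to2\) that is not in \(V\). For \(s\in T\), let \(T_s=\{t\in T:s\subseteq t\}\). The sets \(T_{c\restriction\xi}\) for \(\xi<\delta\) form a decreasing sequence of nonempty elements of \(\mathcal B\), so they generate a \(\delta\)-complete filter on \(\mathcal B\). By weak compactness, this filter extends to a \(\delta\)-complete ultrafilter \(D\) on \(\mathcal B\) (see \cite{KT}).

Now \(c=\bigcup\{s\in T:T_s\in D\}\), so \(D\notin V\). The forcing is \(\gamma\)-closed, and this contradicts \cref{main}.
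\end{proof}

The next corollary concerns a game of the kind studied in \cite{GJM} and \cite{FMZ}. Let \(\delta\) be an uncountable regular cardinal. The game \(\mathcal G(\delta,\gamma)\) has \(\gamma\) rounds. In each round, Player I partitions \(\delta\) into fewer than \(\delta\) pieces and Player II selects one piece. Player II wins if, for every \(\xi<\gamma\), the pieces selected before round \(\xi\) have an intersection of size \(\delta\).

\begin{cor}\label{game}
For regular \(\delta\geq\gamma\), Player II has a winning strategy in \(\mathcal G(\delta,\gamma)\) if and only if \(\delta\) is measurable.
\begin{proof}
If \(\delta\) is measurable, Player II wins by following a measure.

Conversely, fix a winning strategy. Let \(\mathbb P\) be the set of positions of length less than \(\gamma\) that are consistent with it, ordered by extension. This forcing is \(\gamma\)-closed. In a generic play, Player I plays every partition in \(V\) of \(\delta\) into fewer than \(\delta\) pieces.

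Let \(D\) consist of the sets in \(P(\delta)^V\) that contain the intersection of the pieces selected in some proper initial segment of this play. Then \(D\) is a filter whose members have size \(\delta\), and it contains a piece of every such partition. So \(D\) is a nonprincipal \(\delta\)-complete \(V\)-ultrafilter. By \cref{main}, \(D\in V\).
\end{proof}
\end{cor}

\section{Normal hulls and Weak Comparison}
Weak Comparison concerns finitely generated hulls with the same reals. We replace these by hulls that are generated by a single point over the range of an embedding, and we replace the reals by \(V_{\kappa+2}\). Throughout this section, \(\kappa\) is a strong cardinal and \(\theta>\kappa\) satisfies \(|V_\theta|=\theta\).

\begin{defn}
An elementary substructure \(H\prec V_\theta\) is a {\it normal hull} if \(V_{\kappa+1}\subseteq H\) and its transitive collapse \(\bar H\) equals \(V_\beta\cap M_U\) for some normal ultrafilter \(U\) on \(\kappa\) and some \(\beta\leq j_U(\kappa)\).
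\end{defn}

Let \(H\) be a normal hull, with \(U\) and \(\beta\) as in the definition, and let \(\pi:\bar H\to V_\theta\) invert the collapse. Then \(|H|=2^\kappa\) and \(\beta\) is a limit ordinal. The map \(\pi\) fixes every subset of \(V_{\kappa+1}\) in its domain. Therefore \(H\cap V_{\kappa+2}=M_U\cap V_{\kappa+2}\), and in particular \(U\notin H\).

\begin{lma}\label{stationary}
The normal hulls are stationary: for every \(F:V_\theta^{<\omega}\to V_\theta\), some normal hull is closed under \(F\).
\begin{proof}
Gitik and Shelah \cite{GS} showed that a strong cardinal has a Laver function. This is a function \(\ell:\kappa\to V_\kappa\) such that for every set \(a\) and ordinal \(\eta\), there is an embedding \(j:V\to N\) with critical point \(\kappa\) satisfying \(j(\kappa)>\eta\), \(V_\eta\subseteq N\), and \(j(\ell)(\kappa)=a\). Apply this with \(a=(\theta,F)\) and \(\eta=\theta+\omega\).

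Let \(U\) be the normal ultrafilter derived from \(j\), and let \(\pi:M_U\to N\) be the factor map. The range of \(\pi\) includes \(V_{\kappa+1}\) and contains \(\theta\) and \(F\). Let \(\beta=\pi^{-1}(\theta)\), so that \(\beta<j_U(\kappa)\). Then \(\pi[V_\beta\cap M_U]\) is a normal hull closed under \(F\).
\end{proof}
\end{lma}

\begin{defn}
Suppose \(H\subseteq K\) are elementary substructures of \(V_\theta\). We say that \(H\) is {\it close to} \(K\) if whenever \(y\in K\) and \(y\in A\in H\), there is a countably complete ultrafilter \(W\in H\) on \(A\) such that
\[W\cap H=\{B\in P(A)\cap H:y\in B\}.\]
\end{defn}

This says that the induced embedding between the transitive collapses is close in the sense used in Weak Comparison, apart from the requirement of cofinality.

\begin{thm}[Ultrapower Axiom]\label{hulls}
Let \(H\) be a normal hull.
\begin{enumerate}[(1)]
\item If \(H'\) is a normal hull, then \(\bar H\in H'\), or \(\bar H'\in H\), or one of \(\bar H\) and \(\bar H'\) is a rank initial segment of the other. The last alternative holds whenever \(H\cap V_{\kappa+2}=H'\cap V_{\kappa+2}\).
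\item If \(H\subseteq K\prec V_\theta\) and \(K\cap V_{\kappa+2}=H\cap V_{\kappa+2}\), then \(H\) is close to \(K\).
\end{enumerate}
\begin{proof}
For (1), let \(U\) and \(U'\) be the associated normal ultrafilters. If \(U=U'\), the last alternative holds. Otherwise, by the linearity of the Mitchell order \cite{Linearity}, we may assume that \(U\in M_{U'}\). Then \(U\in H'\setminus H\), so the two hulls differ on \(V_{\kappa+2}\).

The model \(M_{U'}\) computes the ultrapower of \(V_\kappa\) by \(U\) correctly. Hence it contains \(\bar H\), together with a subset of \(V_{\kappa+1}\) coding \((\bar H,\in)\). This code belongs to \(H'\). Since \(|V_\theta|=\theta\), the decoding can be carried out in \(V_\theta\), and so \(\bar H\in H'\).

For (2), let \(U\) and \(\pi\) be associated to \(H\), and suppose that \(y\in K\) and \(y\in A=\pi(\bar A)\). Every subset of \(\bar A\) in \(M_U\) lies in \(\bar H\), and so does every countable sequence of such subsets. Therefore
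\[D=\{B\in P(\bar A)\cap M_U:y\in\pi(B)\}\]
is a countably complete \(M_U\)-ultrafilter.

Let \(z:\bar A\to P(P(\kappa))\) be in \(M_U\). Then \(z\in\bar H\), and since \(\pi\) fixes each subset of \(\kappa\),
\[\textstyle\lim_D z=\pi(z)(y).\]
This set lies in \(K\cap V_{\kappa+2}\), and hence in \(H\), so it is not \(U\). By \cref{dichotomy}, \(D\in M_U\). Thus \(D\in\bar H\), and \(W=\pi(D)\) is as required.
\end{proof}
\end{thm}

One consequence is the failure of the analog of the strong form of Chang's Conjecture, except where a measurable cardinal accounts for it.

\begin{cor}[Ultrapower Axiom]\label{chang}
Suppose \(\kappa<\lambda<\theta\) and no cardinal in the interval \((\kappa,\lambda]\) is measurable. Let \(H\) be a normal hull containing \(\lambda\). If \(H\subseteq K\prec V_\theta\) and \(K\cap V_{\kappa+2}=H\cap V_{\kappa+2}\), then \(K\cap\lambda=H\cap\lambda\).
\begin{proof}
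Given \(y\in K\cap\lambda\), take an ultrafilter \(W\in H\) on \(\lambda\) from \cref{hulls}. If \(f:\lambda\to\kappa\) is in \(H\), then \(f(y)\in H\), so \(f^{-1}\{f(y)\}\in W\). By elementarity, \(W\) is \(\kappa^+\)-complete. Our hypothesis then implies that \(W\) is principal, so \(y\in H\).
\end{proof}
\end{cor}

Finally, normal hulls give a version of \cref{main} in which both closure and cardinal arithmetic are replaced by a form of properness. The price is that it applies only to ultrafilters of greater completeness.

\begin{thm}[Ultrapower Axiom]\label{proper}
Suppose \(\kappa\) is strong and \(V[G]\) is a set generic extension. Assume that for arbitrarily large \(\theta\) with \(|V_\theta|=\theta\), the set of normal hulls of \(V_\theta\), as computed in \(V\), remains stationary in \(V[G]\). Then every \((2^{2^\kappa})^{+V}\)-complete \(V\)-ultrafilter in \(V[G]\) belongs to \(V\).
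\begin{proof}
Suppose that \(D\notin V\) is such an ultrafilter on \(A\), and fix a suitable \(\theta\) with \(A\in V_\theta\). By completeness, every function \(z:A\to P(P(\kappa))^V\) in \(V\) is constant on a set in \(D\). Call its constant value \(v(z)\). By stationarity in \(V[G]\), there is a normal hull \(H\in V\) containing \(A\) with the following closure properties.
\begin{enumerate}[(a)]
\item If \(z\in H\) is a function as above, then \(v(z)\in H\).
\item If \(W\in H\) is an ultrafilter on \(A\), then \(H\) contains a subset of \(A\) on which \(W\) and \(D\) disagree.
\end{enumerate}

In \(V\), the sets in \(P(A)\cap H\) divide \(A\) into at most \(2^{2^\kappa}\) classes. One of these classes is in \(D\). Fix a point \(y\) in that class, so that for \(B\in P(A)\cap H\),
\[B\in D\iff y\in B.\]
Let \(U\) and \(\pi\) be associated to \(H\), let \(\bar A=\pi^{-1}(A)\), and let
\[\bar D=\{B\in P(\bar A)\cap M_U:y\in\pi(B)\}.\]
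As in the proof of \cref{hulls}, this is a countably complete \(M_U\)-ultrafilter, and it belongs to \(V\).

If \(\bar D\in M_U\), then \(\pi(\bar D)\in H\) agrees with \(D\) on \(H\), contrary to (b). So by \cref{dichotomy}, there is a function \(z\in\bar H\) such that
\[\textstyle U=\lim_{\bar D}z=\pi(z)(y).\]
By (a), the set on which \(\pi(z)\) takes the value \(v(\pi(z))\) belongs to \(H\). It also belongs to \(D\), so it contains \(y\). Hence \(U=v(\pi(z))\in H\), a contradiction.
\end{proof}
\end{thm}

\end{document}
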